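\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}_{k^g}}

\title{Optimal rates of projective flatness for Laughlin states\\ on Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the physical $L^2$ metric on the bundle of $\nu=1/k$ Laughlin states of a compact Riemann surface is projectively flat up to an error $O(e^{-cN})$ in the number $N$ of electrons, for every real analytic metric and positive real analytic magnetic field. For smooth data the error is $O(e^{-A\sqrt{N\log N}})$ for every $A$, and in the Gevrey class of order $s$ it is $O(\exp(-cN^{s/(2s-1)}))$. The estimates hold with all derivatives, jointly in the Aharonov--Bohm fluxes and the positions of any fixed number of quasi-holes. We also prove that each of these rates is optimal in its class, for every $k$ and every genus $g\geq1$. This strengthens a theorem of Eum, which gives convergence without a rate for one choice of metrics and no quasi-holes.
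\end{abstract}

\section{Introduction}

In this paper, we determine how fast the adiabatic connection of Laughlin states on a Riemann surface becomes projectively flat. On a surface $\Sigma$ of genus $g$, the $\nu=1/k$ Laughlin states form a vector bundle of rank $k^g$ over the torus $Jac(\Sigma)$ of Aharonov--Bohm (AB) fluxes. The states were written down in \cite{Kle}. The Chern character of the bundle was computed in \cite{KZ1,KZ2}, and over the space of quasi-hole positions in \cite{DK}. It has the form required of a projectively flat bundle. Whether the physical Berry curvature is close to its topological value is an analytic question, and the possibility of exponentially small corrections was raised in \cite{KZ1}. For $k=1$ the curvature can be expressed through determinants of Laplacians \cite{ASZ}, and on a flat torus it can be computed exactly \cite{BK}.

For general $k$ and $g>1$, Eum \cite[Theorem 4.1]{Eum} proved that the normalized Gram matrix tends to the identity in $C^2$ as $N\to\infty$. That theorem concerns the Arakelov metric and the canonical magnetic field, without quasi-holes, and it gives no rate. To our knowledge it is the strongest earlier result in this setting. For gapped lattice systems, quantization of the Hall conductance without averaging over fluxes is known \cite{HM,BBDF}. A gap above the $\nu=1/3$ state on the round sphere was recently obtained in \cite{Gap}. Our argument uses neither a gap nor a screening hypothesis.

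The first part of the paper (Section \ref{sec3}) proves the upper bounds stated in the abstract. In the setting of \cite{Eum} they replace $o(1)$ in $C^2$ by $O(e^{-cN})$ in every $C^\ell$. They also show that adiabatic transport of fluxes and quasi-holes agrees with the explicit monodromy up to a scalar, with the same accuracy. We start from the factorization of the Gram matrix found in \cite{Eum}, recalled in Section \ref{sec2}. The new step is to continue the Gram matrix to complex fluxes, whose imaginary part is as large as a multiple of $N$ for analytic data.

The second part (Section \ref{sec4}) shows that none of the rates can be improved. For non-analytic data the obstruction is a cyclic exchange of electrons around a handle of $\Sigma$. The resulting rates coincide with those known for the off-diagonal decay of the Bergman kernel \cite{Ch1,Ch2,HX}, which is a one-particle problem.

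\section{Review of Laughlin states and their Gram matrix}\label{sec2}

Let $\Sigma$ have genus $g\geq1$, with canonical homology basis $(a_j,b_j)$, normalized holomorphic one-forms $\omega=(\omega_1,\dots,\omega_g)^T$, period matrix $\tau$ and period lattice $\Lambda$. Let $\mathcal I$ be a primitive of $\omega$ on the universal cover $\widetilde\Sigma$. For $u,v\in\mathbb C^g$ put $\langle u,v\rangle_\tau=u^T(\Im\tau)^{-1}v$ and $|u|_\tau^2=\langle\bar u,u\rangle_\tau$. We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$. The canonical form $\mu_c=\frac{2\pi}{g}dd^c|\Im\mathcal I|_\tau^2$ is positive and real analytic, and has mass one.

The shape $\mu$ of the magnetic field and the volume form $dV$ are fixed:
\begin{equation*}
\mu=\mu_c+dd^c\phi>0,\qquad dV=e^{W}\mu_c,\qquad \phi,W\in C^\infty(\Sigma,\mathbb R).
\end{equation*}
We say that the data are of class $\mathcal G^s$, $1\le s<\infty$, if the derivatives of order $j$ of $\phi$ and $W$ are locally bounded by $C^{j+1}j!^s$ in holomorphic charts. Thus $\mathcal G^1$ is the real analytic class. Distances and the Laplacian $\Delta$ refer to the conformal metric with area form $\mu$. Its Green function $G$ is defined by
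\begin{equation*}
2\,dd^cG(\cdot,w)=\mu-\delta_w,\qquad \int_\Sigma G(\cdot,w)\,\mu=0,
\end{equation*}
so that $G(z,w)+\log|z-w|$ is smooth in a chart. We regard the prime form $E$ as a function on $\widetilde\Sigma^2$ by means of a global coordinate. There is a smooth function $q$ on $\widetilde\Sigma$ with
\begin{equation}\label{prime}
\log|E(z,w)|^2=-2G(z,w)+2\pi|\Im(\mathcal I(z)-\mathcal I(w))|_\tau^2+q(z)+q(w).
\end{equation}
For $\mu=\mu_c$ this is \cite[(4.42)--(4.43)]{Kle}, and passing to $\mu$ adds $\frac12\phi(z)+\frac12\phi(w)$ and a constant to $G$. It follows that $dd^cq=\mu-g\mu_c$.

Fix integers $k\geq1$ and $M\geq0$. With $N$ electrons and $M$ quasi-holes the total flux is $n=k(N+g-1)+M$. For $\xi\in\mathbb C^g$ and $\eta\in\widetilde\Sigma^M$ set
\begin{equation*}
\mathcal A=\sum_{j=1}^N\mathcal I(z_j),\qquad \zeta=\xi+\sum_{a=1}^M\mathcal I(\eta_a),\qquad
\Theta_r(u)=\sum_{p\in\mathbb Z^g+r/k}e^{\pi ikp^T\tau p+2\pi ikp^Tu},
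\end{equation*}
where $r\in(\mathbb Z/k\mathbb Z)^g$. The Laughlin states \cite{Kle} and the magnetic metric are
\begin{align}
\Psi_r(z;\xi,\eta)&=e^{2\pi i\langle\Im\mathcal A,\xi\rangle_\tau}\,\Theta_r\Big(\mathcal A+\frac\zeta k\Big)\prod_{i<j}E(z_i,z_j)^k\prod_{j,a}E(z_j,\eta_a),\label{states}\\
\log h&=-2\pi(kN+M)|\Im\mathcal I|_\tau^2-(n-kg)q-kg\phi .\notag
\end{align}
Note that $-dd^c\log h=n\mu$. Define
\begin{gather*}
H(\zeta)=e^{\frac{2\pi}{k}|\Im\zeta|_\tau^2},\qquad
\mathsf T_{rr'}(u)=e^{-2\pi k|\Im u|_\tau^2}\,\overline{\Theta_r(u)}\,\Theta_{r'}(u),\\
\mathcal H_N=k\sum_{i\neq j}G(z_i,z_j)+2\sum_{j,a}G(z_j,\eta_a).
\end{gather*}
The matrix $\mathsf T$ is smooth and $\Lambda$-periodic. The next identity is the computation of \cite[Proposition 4.2]{Eum}, with general $\mu$ and with quasi-holes.

\begin{proposition}\label{fac}
There is a positive function $b_N(\eta)$ such that
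\begin{equation}\label{pointwise}
\overline{\Psi_r}\Psi_{r'}\prod_jh(z_j)=b_N(\eta)\,H(\zeta)\,\mathsf T_{rr'}\Big(\mathcal A+\frac\zeta k\Big)\,e^{-\mathcal H_N-kg\sum_j\phi(z_j)}.
\end{equation}
\end{proposition}

\begin{proof}
Insert \eqref{prime}. The terms $q(z_j)$ cancel. Put $v_j=\Im\mathcal I(z_j)$, $v'_a=\Im\mathcal I(\eta_a)$ and $v=\sum v_j$. The quadratic terms in the exponent are $2\pi$ times
\begin{multline*}
k\sum_{i<j}|v_i-v_j|_\tau^2+\sum_{j,a}|v_j-v_a'|_\tau^2-(kN+M)\sum_j|v_j|_\tau^2-2\langle v,\Im\xi\rangle_\tau\\
=-k\Big|v+\frac{\Im\zeta}{k}\Big|_\tau^2+\frac1k|\Im\zeta|_\tau^2+N\sum_a|v_a'|_\tau^2 .
\end{multline*}
This gives \eqref{pointwise} with $\log b_N=N\sum_a(q(\eta_a)+2\pi|v'_a|_\tau^2)$.
\end{proof}

At $\xi=0$, a deck transformation in $z_j$ multiplies all the $\Psi_r$ by one holomorphic function. By \eqref{pointwise} its modulus depends only on $z_j$, and hence so does the function. These multipliers define a hermitian holomorphic line bundle $(L,h)$ with Chern form $n\mu$. For general $\xi$, the first factor of \eqref{states} cancels the extra multiplier $e^{-2\pi i\xi_\ell}$ of the theta function along $b_\ell$. Therefore
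\begin{equation*}
\Psi_r(\,\cdot\,;\xi,\eta)\in\mathcal L_\xi^{\otimes N},\qquad
\mathcal L_\xi:=\ker(\bar\partial+\alpha_\xi)\subset L^2(\Sigma,L;h\,dV),\qquad \alpha_\xi=\pi\langle\xi,\bar\omega\rangle_\tau .
\end{equation*}
So the states lie in one Hilbert space and depend holomorphically on $(\xi,\eta)$. The space $\mathcal L_\xi$ is the lowest Landau level at AB flux $\xi$.

Let $(\mathbf G_N)_{rr'}=\langle\Psi_r,\Psi_{r'}\rangle$ be the Gram matrix. Write $e^{-kg\phi}dV=e^U\mu$, and let $\EE$ denote expectation under the Coulomb law
\begin{equation}\label{law}
d\mathbb P_N=\mathcal Z_N(\eta)^{-1}e^{-\mathcal H_N}\prod_je^{U(z_j)}\mu(z_j).
\end{equation}
With $c_k=\det(2k\Im\tau)^{-1/2}$ and $C_N=c_kb_N\mathcal Z_N$, Proposition \ref{fac} gives
\begin{equation}\label{gram}
\mathbf G_N=C_N(\eta)\,H(\zeta)\,\mathsf M_N(\zeta,\eta),\qquad \mathsf M_N=c_k^{-1}\,\EE\,\mathsf T\Big(\mathcal A+\frac\zeta k\Big).
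\end{equation}
The matrix $\mathsf M_N$ is a smooth function on $\mathbb T\times\Sigma^M$, where $\mathbb T=\mathbb C^g/k\Lambda$. Integrating first in $x$ and then unfolding the sum over $p$, we find for $m\in\mathbb Z^g$
\begin{equation}\label{theta}
\int_{[0,1]^{2g}}e^{-2\pi im^Ty}\,\mathsf T_{rr'}(x+\tau y)\,dx\,dy=c_k\,e^{-\pi|m|_\tau^2/2k}\,e^{2\pi im^Tr/k}\,\delta_{rr'}.
\end{equation}
In particular the mean of $\mathsf M_N$ over $\mathbb T$ is $\one$.

The setting of \cite{Eum} is $M=0$, $\mu=\mu_c$ and $dV$ the Arakelov volume form, with a particular additive constant in $\mathcal I$. These data are real analytic, and $\mathsf M_N$ is the matrix $C_N^{-1}H^{-1}\mathbf G_N$ of that paper.

\section{Rate of projective flatness of the physical $L^2$ metric}\label{sec3}

\paragraph{The main result}
The Berry connection $\nabla_N$ is the Chern connection of $\mathbf G_N$. Let $\omega_{\mathrm{flux}}=\frac i2d\xi^T(\Im\tau)^{-1}\wedge d\bar\xi$.

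\begin{theorem}\label{main}
Fix $g\geq1$, $k\geq1$, $M\geq0$ and smooth data $(\mu,dV)$. For every $\ell\geq 0$,
\begin{equation}\label{mainest}
\|\mathsf M_N-\one\|_{C^\ell(\mathbb T\times\Sigma^M)}=O(\varepsilon_N),
\end{equation}
where, with some $c>0$ independent of $\ell$,
\begin{equation*}
\varepsilon_N=\begin{cases}
\exp(-cN)&\text{if the data are real analytic},\\
\exp(-cN^{s/(2s-1)})&\text{if the data are of class }\mathcal G^s,\\
\exp(-A\sqrt{N\log N})\ \text{for any }A>0&\text{in general}.
\end{cases}
\end{equation*}
In the frame \eqref{states}, parallel transport along a fixed smooth path of fluxes and quasi-holes is a scalar times $\one+O(\varepsilon_N)$. In the flux directions, uniformly in $\xi$ and $\eta$,
\begin{equation}\label{curv}
F_{\nabla_N}=\frac{2\pi i}{k}\,\omega_{\mathrm{flux}}\one+O(\varepsilon_N).
\end{equation}
\end{theorem}

The quasi-holes are allowed to collide. Taking the trace of \eqref{curv} shows that the Hall conductance equals $1/k$ up to $O(\varepsilon_N)$ at every value of the fluxes.

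The proof has three steps. We first bound the overlap of one-particle states at two distant fluxes, in a norm with a suitable weight. We then compute the expectation of this weight in the Coulomb gas. The result matches the Gaussian decay of the theta metric exactly, so the analytic continuation of the periodic function $\mathsf M_N$ grows slowly. Finally, a contour shift shows that its nonconstant Fourier modes are small.

In this section we work at the length scale
\begin{equation}\label{scale}
t=aN^{-(s-1)/(2s-1)}\quad\text{for class }\mathcal G^s,\qquad t=A\sqrt{\log N/N}\quad\text{for smooth data}.
\end{equation}
Here $a>0$ is a small constant, $A\geq1$ is arbitrary, and $N$ is large depending on $a$ or $A$. The constants $c,C,C_m$ do not depend on $N,a,A,\xi,\eta$.

\paragraph{Overlap of lowest Landau levels at different fluxes}
For a smooth real function $\psi$ let
\begin{equation*}
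\mathcal F(\psi)=\int_\Sigma\psi\,\mu-\frac12\int_\Sigma\psi\,dd^c\psi .
\end{equation*}

\begin{proposition}\label{overlap}
Let $|\xi-\xi'|_\tau\le nt$. There is a real function $\psi$, with $\|\psi\|_{C^m}\le C_mt^2$ for all $m$, such that
\begin{equation}\label{exact}
\mathcal F(\psi)=-\frac{\pi}{n^2}|\xi-\xi'|_\tau^2+O(t^2/N)
\end{equation}
and
\begin{equation}\label{onebody}
|\langle v,u\rangle|\le e^{Ct^2}\,\|u\|\,\|e^{n\psi/2}v\|\qquad\text{for all }u\in\mathcal L_\xi,\ v\in\mathcal L_{\xi'}.
\end{equation}
\end{proposition}

We identify $\Sigma$ with the diagonal in the tube
\begin{equation*}
\Sigma_\rho=\{(z,w)\in\Sigma\times\overline\Sigma:\dist(z,w)<\rho\}.
\end{equation*}
A real analytic function $f$ extends to some tube as a function $f(z,w)$, holomorphic in $z$ and antiholomorphic in $w$. We will move the cycle of integration inside the tube, as is done for Bergman kernels in \cite{BBS}. The relation between cycles and K\"ahler potentials that appears in \eqref{lag} goes back to Semmes \cite{Sem}. Non-analytic data are handled by the following lemma, proved in Appendix \ref{appB}.

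\begin{lemma}\label{approx}
Fix $K\geq1$ and a smooth real function $f$. For small $t>0$ there are real functions $f_t$ which extend holomorphically to $\Sigma_{Kt}$, with each derivative bounded there uniformly in $t$, and $f_t\to f$ in $C^\infty(\Sigma)$ as $t\to0$. The error $\|f-f_t\|_\infty$ is $O(t^m)$ for every $m$. It is $O(\exp(-ct^{-1/(s-1)}))$ if $f\in\mathcal G^s$ with $s>1$, and zero if $f$ is real analytic.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{overlap}]
Let $K$ be a large constant depending only on $\Sigma$ and $\mu$. In Steps 1--3 we assume that $\phi$ and $W$ extend to $\Sigma_{Kt}$ with bounded derivatives, and we prove \eqref{exact} without error term.

\emph{Step 1: the cycle.} Define a holomorphic one-form $\theta$ by $n\bar\theta=\alpha_\xi-\alpha_{\xi'}$. Then $\theta=O(t)$, and the bilinear relations give
\begin{equation}\label{normtheta}
\frac{i}{2\pi}\int_\Sigma\theta\wedge\bar\theta=\frac{\pi}{n^2}|\xi-\xi'|_\tau^2 .
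\end{equation}
Let $\varphi$ be a local potential, $dd^c\varphi=\mu$. Calabi's diastasis and the holomorphic extension of $\mu$ are
\begin{equation*}
D(z,w)=\varphi(z)+\varphi(w)-2\Re\varphi(z,w),\qquad \Omega=\frac{i}{2\pi}\varphi_{z\bar w}(z,w)\,dz\wedge d\bar w .
\end{equation*}
They do not depend on the choice of $\varphi$, and direct differentiation gives
\begin{equation}\label{dD}
\frac{i}{2\pi}d(\partial_zD)=\Omega-\mu(z),\qquad \frac{i}{2\pi}d(\bar\partial_wD)=\mu(w)-\Omega .
\end{equation}
Put $J(z,w)=\int_w^z\theta$, along the short path, and $S=D+2\Re J$. For fixed $w$ consider the critical point equation
\begin{equation}\label{crit}
\partial_zS=\partial_zD+\theta(z)=0 .
\end{equation}
In a chart, $\partial_zD=[\varphi_{z\bar w}(w,w)(\bar z-\bar w)+O(|z-w|^2)]\,dz$, and the remainder has gradient $O(|z-w|)$. For $K$ large and then $t$ small, the contraction principle gives a unique solution $z=z_\theta(w)$ within distance $Kt/2$ of $w$. By implicit differentiation all its derivatives in $(w,\theta)$ are bounded. Since $z_0(w)=w$, the map $z_\theta$ is a diffeomorphism close to the identity. Define
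\begin{equation*}
\Gamma=\{(z_\theta(w),w):w\in\Sigma\},\qquad \psi(w)=S(z_\theta(w),w).
\end{equation*}
As a function of $\theta$, $\psi$ vanishes to second order at $\theta=0$. Hence $\|\psi\|_{C^m}\le C_mt^2$.

Since $S$ is real, \eqref{crit} implies $\bar\partial\psi=\bar\partial_wD-\bar\theta(w)$ on $\Gamma$. Apply $d$ to this relation and to \eqref{crit}, and use \eqref{dD}. We obtain
\begin{equation}\label{lag}
\Omega=\mu(z)=(\mu-dd^c\psi)(w)\qquad\text{on }\Gamma .
\end{equation}
In particular $\Omega$ is real and positive on $\Gamma$.

\emph{Step 2: the value of $\mathcal F(\psi)$.} Replace $\theta$ by $b\theta$, $0\le b\le1$, to get $\Gamma_b$ and $\psi_b$, and keep $J=\int_w^z\theta$. By criticality, $\partial_b\psi_b=2\Re J$ on $\Gamma_b$. Then \eqref{lag} gives
\begin{equation*}
\frac{d}{db}\mathcal F(\psi_b)=\int_\Sigma\partial_b\psi_b\,(\mu-dd^c\psi_b)=2\Re\int_{\Gamma_b}\bar J\,\Omega .
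\end{equation*}
The two-form $\bar J\Omega+\frac{i}{2\pi}\bar\theta(z)\wedge\partial_zD$ is closed, by \eqref{dD} and the identities $\bar\theta(w)\wedge\Omega=0$ and $\bar\theta(z)\wedge\mu(z)=0$. It vanishes on the diagonal, so its integral over $\Gamma_b$ is zero. Since $\partial_zD=-b\theta(z)$ on $\Gamma_b$,
\begin{equation*}
\int_{\Gamma_b}\bar J\,\Omega=-b\,\frac{i}{2\pi}\int_\Sigma\theta\wedge\bar\theta .
\end{equation*}
Integrating in $b$ and using \eqref{normtheta}, we get $\mathcal F(\psi)=-\pi|\xi-\xi'|_\tau^2/n^2$.

\emph{Step 3: the inequality.} Locally write $\theta=df$. Choose a frame $e$ of $L$ annihilated by $\bar\partial+\alpha_{(\xi+\xi')/2}$, and choose $\varphi$ so that $|e|_h^2=e^{-n\varphi}$. Then $u=u_0e^{-n\bar f/2}e$ and $v=v_0e^{n\bar f/2}e$ with $u_0,v_0$ holomorphic. Write $dV=e^{W_1}\mu$. The form $\bar vu\,h\,dV$ has the holomorphic extension
\begin{equation*}
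u_0(z)\overline{v_0(w)}\exp\Big(\frac n2\big(f(z)-\overline{f(w)}\big)-n\varphi(z,w)+W_1(z,w)\Big)\,\Omega .
\end{equation*}
By uniqueness of the extension, this is a global holomorphic two-form on the tube. It is closed, so $\langle v,u\rangle$ is its integral over $\Gamma$. The coefficient of $\Omega$ has modulus
\begin{equation*}
|u(z)|_h\,|v(w)|_h\exp\Big(\frac n2S(z,w)+\Re W_1(z,w)\Big).
\end{equation*}
On $\Gamma$ we have $S=\psi(w)$ and $2\Re W_1(z,w)=W_1(z)+W_1(w)+O(t^2)$. By \eqref{lag} we also have $\Omega=\mu(z)=(1+O(t^2))\mu(w)$ there. The Cauchy--Schwarz inequality now gives \eqref{onebody}.

\emph{Step 4: general data.} Let $\phi_t,W_t$ be given by Lemma \ref{approx}, with uniform error at most $\epsilon$. Apply Steps 1--3 to the metric $he^{n(\phi-\phi_t)}$ and the volume form $e^{W_t}\mu_c$. The spaces $\mathcal L_\xi$ are unchanged. We get $\psi$ with $\|\psi\|_\infty\le C_0t^2$. By \eqref{scale} and Lemma \ref{approx},
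\begin{equation*}
n\epsilon\,e^{C_0nt^2}\le t^2
\end{equation*}
for large $N$. Indeed, $e^{C_0nt^2}$ is at most a power of $N$ in the smooth case, and for $s>1$ the ratio of $Nt^2$ to $t^{-1/(s-1)}$ is a positive power of the small constant $a$.

Returning to $h\,dV$ changes norms by a factor $1+O(n\epsilon)$. It changes $\langle v,u\rangle$ by at most
$Cn\epsilon\|u\|\|v\|\le Ct^2\|u\|\|e^{n\psi/2}v\|$.
So \eqref{onebody} persists. Finally, $\mathcal F(\psi)$ changes by $\int(\phi-\phi_t)\,dd^c\psi=O(t^2/N)$.
\end{proof}

\paragraph{Exponential moments of the Coulomb part}

\begin{proposition}\label{moment}
If $\psi$ is real and $\|\psi\|_{C^m}\le C_mt^2$ for all $m$, then
\begin{equation*}
\log\EE\,e^{n\sum_j\psi(z_j)}=\frac{n^2}{k}\mathcal F(\psi)+O(Nt^2).
\end{equation*}
\end{proposition}

This rests on the next lemma, proved in Appendix \ref{appA}.

\begin{lemma}\label{coulomb}
For all $x\in\Sigma$ and all smooth real $f$,
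\begin{equation}\label{coul}
\EE\sum_j\frac{1}{\dist(z_j,x)}\le CN,\qquad \Big|\EE\sum_jf(z_j)-N\int_\Sigma f\mu\Big|\le C\|f\|_{C^5}.
\end{equation}
The constant is uniform in $\eta$, and in $(\mu,U)$ ranging over a $C^\infty$-bounded set on which $\mu/\mu_c$ is bounded away from zero.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{moment}]
For $0\le b\le1$ put $\mu_b=\mu-b\,dd^c\psi$. Its Green function is $G(z,w)-\frac b2\psi(z)-\frac b2\psi(w)$ plus a constant. Hence the law $\mathbb P_N$ tilted by $e^{bn\sum\psi(z_j)}$ is again of the form \eqref{law}, with $\mu_b$ in place of $\mu$ and one-particle measure $e^{U+bkg\psi}\mu$. Lemma \ref{coulomb} applies uniformly in $b$ and gives
\begin{equation*}
\frac{d}{db}\log\EE\,e^{bn\sum_j\psi(z_j)}=nN\int_\Sigma\psi\,\mu_b+O(nt^2).
\end{equation*}
Integration in $b$ yields $nN\mathcal F(\psi)+O(Nt^2)$. It remains to note that $nN=n^2/k+O(N)$ and $\mathcal F(\psi)=O(t^2)$.
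\end{proof}

\paragraph{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\eta$, let $|\xi-\xi'|_\tau\le nt$, and let $\zeta,\zeta'$ correspond to $\xi,\xi'$. The inequality \eqref{onebody} bounds the norm of a sesquilinear form on a pair of Hilbert spaces. Such norms are multiplicative under tensor products, so
\begin{equation*}
|\langle\Psi_r(\xi'),\Psi_{r'}(\xi)\rangle|\le e^{CNt^2}\,\|\Psi_{r'}(\xi)\|\,\big\|e^{\frac n2\sum_j\psi(z_j)}\Psi_r(\xi')\big\| .
\end{equation*}
We estimate the two norms by \eqref{pointwise}, using that $\mathsf T$ is bounded. Proposition \ref{moment} and \eqref{exact} then give
\begin{equation}\label{manybody}
|\langle\Psi_r(\xi'),\Psi_{r'}(\xi)\rangle|\le Ce^{CNt^2}\,C_N(\eta)\sqrt{H(\zeta)H(\zeta')}\;e^{-\frac{\pi}{2k}|\zeta-\zeta'|_\tau^2}.
\end{equation}
On the other hand, the analytic continuation of $H$ is
\begin{equation*}
H(\zeta,\zeta')=e^{-\frac{\pi}{2k}\langle\zeta-\bar\zeta',\,\zeta-\bar\zeta'\rangle_\tau},\qquad
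|H(\zeta,\zeta')|=\sqrt{H(\zeta)H(\zeta')}\;e^{-\frac{\pi}{2k}|\zeta-\zeta'|_\tau^2}.
\end{equation*}
The quotient $\langle\Psi_r(\xi'),\Psi_{r'}(\xi)\rangle/(C_NH(\zeta,\zeta'))$ is entire in $(\zeta,\bar\zeta')$ and equals $(\mathsf M_N)_{rr'}$ at $\zeta'=\zeta$. Substitute $\zeta=x+\tau y$ and $\bar\zeta'=x+\bar\tau y$. Then $\mathsf M_N$ extends to an entire $k\mathbb Z^{2g}$-periodic function of $(x,y)\in\mathbb C^{2g}$, and \eqref{manybody} says that
\begin{equation*}
\|\mathsf M_N(x,y)\|\le Ce^{CNt^2}\qquad\text{for }|\Im(x,y)|\le cNt .
\end{equation*}
By a shift of contour, its Fourier coefficient of index $m\in\mathbb Z^{2g}$ is at most $Ce^{CNt^2-c|m|Nt}$. The zeroth coefficient is $\one$. Since $t$ is small, summing over $m\ne0$ gives
\begin{equation}\label{C0}
\|\mathsf M_N-\one\|_{C^0(\mathbb T\times\Sigma^M)}\le Ce^{-cNt}.
\end{equation}

We next show that $\|\mathsf M_N\|_{C^\ell}=O(N^\ell)$. Derivatives in $\zeta$ fall on $\mathsf T$ and are harmless. Locally in $\eta$ we can write $e^{-\mathcal H_N}=|P(\eta)|^2e^{-N\sum_a\varphi_a(\eta_a)}$, with $P$ holomorphic and $\varphi_a$ fixed local potentials of $\mu$. By Cauchy's estimates, an $\eta$-derivative of $e^{-\mathcal H_N}$ of order $j$ is at most $C_jN^j$ times the mean of $e^{-\mathcal H_N}$ over the polydisc of radius $1/N$. The first bound in \eqref{coul} gives $|\nabla_\eta\log\mathcal Z_N|\le CN$, so $\mathcal Z_N$ varies by a bounded factor on that polydisc. The claim follows by differentiating \eqref{gram}.

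Now apply the interpolation inequality $\|f\|_{C^\ell}\le C_\ell\|f\|_{C^0}^{1/2}\|f\|_{C^{2\ell}}^{1/2}$ on the compact manifold $\mathbb T\times\Sigma^M$. Since $Nt/\log N\to\infty$, \eqref{C0} gives $\|\mathsf M_N-\one\|_{C^\ell}=O(e^{-cNt/3})$. By \eqref{scale} this is \eqref{mainest}. The remaining assertions follow from
\begin{equation*}
\mathbf G_N^{-1}\partial\mathbf G_N=\partial\log(C_NH)\,\one+\mathsf M_N^{-1}\partial\mathsf M_N,\qquad \bar\partial_\xi\partial_\xi\log H=\frac{2\pi i}{k}\omega_{\mathrm{flux}}.\qedhere
\end{equation*}
\end{proof}

\section{Optimality of the rates}\label{sec4}

\paragraph{Setting and the result}
In this section $\eta$ and a real analytic $\mu$ are fixed, and only $dV$ varies. We measure the error on the curvature in the flux directions, using the Hilbert--Schmidt norm in the frame \eqref{states}:
\begin{equation*}
\delta_N(dV)=\sup_\xi\Big\|F_{\nabla_N}-\frac{2\pi i}{k}\omega_{\mathrm{flux}}\one\Big\|=\sup_{\mathbb T}\big\|\bar\partial(\mathsf M_N^{-1}\partial\mathsf M_N)\big\| .
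\end{equation*}
Let $\delta_N^0\le\delta_N$ be the same quantity for the trace-free part. A lower bound on $\delta_N$ also bounds the error in \eqref{mainest} from below, for $\ell=2$.

\begin{theorem}\label{sharp}
Let $g\geq1$, $k\geq1$ and $M\geq0$.
\begin{enumerate}
\item[(i)] Every real analytic volume form is a $C^\infty$ limit of real analytic volume forms for which $\delta_N\geq e^{-CN}$ for some $C$ and infinitely many $N$. If $k\geq2$, the same holds for $\delta^0_N$.
\item[(ii)] For $1<s<\infty$ there are a volume form of class $\mathcal G^s$ and a constant $C$ such that $\delta_N\geq\exp(-CN^{s/(2s-1)})$ for infinitely many $N$.
\item[(iii)] For every sequence $A_N\to\infty$, a residual set of smooth volume forms satisfies $\delta_N\geq\exp(-A_N\sqrt{N\log N})$ for infinitely many $N$.
\end{enumerate}
\end{theorem}

No lower bound can hold for all volume forms, since $\delta_N=0$ on a flat torus with constant field and no quasi-holes \cite{BK}. We will bound Fourier coefficients of $\mathsf M_N$ from below, and pass to the curvature by the next lemma.

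\begin{lemma}\label{ell}
There is $c_0>0$ with the following property. If $\|\mathsf M_N-\one\|_{C^2(\mathbb T)}\le c_0$, then $\mathsf E=\mathsf M_N-\one$ and its trace-free part $\mathsf E^0$ satisfy $\|\mathsf E\|_{L^2}\le C\delta_N$ and $\|\mathsf E^0\|_{L^2}\le C\delta_N^0$.
\end{lemma}

\begin{proof}
Since $\mathsf E$ has mean zero, $\|\mathsf E\|_{H^2}\le C\|\bar\partial\partial\mathsf E\|_{L^2}$. The difference $\bar\partial(\mathsf M_N^{-1}\partial\mathsf M_N)-\bar\partial\partial\mathsf E$ has $L^2$ norm at most $Cc_0\|\mathsf E\|_{H^2}$ and can be absorbed. For the second bound, write $\mathsf M_N=m(\one+\mathsf E^0/m)$ with $m$ scalar. The prefactor $m$ does not affect the trace-free curvature. That curvature therefore differs from $\bar\partial\partial\mathsf E^0$ by at most $Cc_0\|\mathsf E^0\|_{H^2}$ in $L^2$, and we conclude in the same way.
\end{proof}

\paragraph{The analytic class}

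\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Write $\mathcal I(z)=x(z)+\tau y(z)$ with $x,y$ real. The function $\chi=e^{2\pi iy_1}$ is single-valued and real analytic on $\Sigma$. By \eqref{gram} and \eqref{theta}, one nonconstant Fourier coefficient of $\mathsf M_N$ is a fixed positive multiple of
\begin{equation*}
\EE\Big[\prod_j\chi(z_j)\Big]\operatorname{diag}(e^{2\pi ir_1/k}),
\end{equation*}
and this matrix is trace-free if $k\geq2$. By Theorem \ref{main} and Lemma \ref{ell}, it suffices to bound the expectation from below.

Given an analytic $dV$ and $0<\epsilon<1/2$, consider $dV_\vartheta=(1+\epsilon e^{i\vartheta}\bar\chi+\epsilon e^{-i\vartheta}\chi)\,dV$. Let $w_N(\vartheta)$ be the expectation of $\prod\chi(z_j)$ for $dV_\vartheta$. With $\EE$ referring to $dV$, we have
\begin{equation*}
1\geq|w_N(\vartheta)|\geq2^{-N}\Big|\EE\prod_j\big(\chi(z_j)+\epsilon e^{i\vartheta}+\epsilon e^{-i\vartheta}\chi(z_j)^2\big)\Big| .
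\end{equation*}
The last expectation is a trigonometric polynomial in $\vartheta$ with leading term $\epsilon^Ne^{iN\vartheta}$. By Jensen's formula, the nonnegative function $-N^{-1}\log|w_N|$ has mean at most $\log(2/\epsilon)$. By Fatou's lemma, its lower limit as $N\to\infty$ is finite for almost every $\vartheta$. As $\epsilon$ is arbitrarily small, (i) follows.
\end{proof}

\paragraph{Ring exchange}
We treat (ii) and (iii) together. Fix a finite cover by relatively compact holomorphic charts. Let $\mathcal B$ be one of the following real Banach spaces, with its associated scale $t$:
\begin{align*}
&\|f\|_{\mathcal B}=\sup_\alpha\|\partial^\alpha f\|_\infty/|\alpha|!^s,&&t=N^{-(s-1)/(2s-1)}\quad(s>1),\\
&\|f\|_{\mathcal B}=\|f\|_{C^m},&&t=\sqrt{\log N/N}.
\end{align*}
In both cases $t\to0$ and $\log N\le Nt^2$ for large $N$. In the first case $t^{-1/(s-1)}=Nt^2$. Cauchy's estimates therefore give, in both cases,
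\begin{equation}\label{Bnorm}
\|f\|_{\mathcal B}\le e^{CNt^2}\sup_{\Sigma_t}|f| .
\end{equation}

\begin{proposition}\label{ring}
Let $dV$ be smooth. For all large $N$,
\begin{equation*}
\delta:=\sup\big\{\delta_N(dV+f\mu):f\text{ smooth},\ \|f\|_{\mathcal B}\le N^{-2}\big\}\geq e^{-CNt}.
\end{equation*}
The constant $C$ depends on $\mathcal B$, and it depends on $dV$ only through a bound for $\|\log(dV/\mu)\|_\infty$.
\end{proposition}

If $\delta$ is small, then the correlation functions of about $1/t$ electrons hardly depend on $\xi$, and neither do their analytic continuations. But the continuation to a cyclic permutation of electrons around a handle carries an explicit AB phase. Ring exchanges of this kind appear in the physics literature in \cite{KKAS}.

We need two lemmas. Call distinct points $x_1,\dots,x_p$ a \emph{chain} if, with $x_{p+1}=x_1$ and $y_j=\dist(x_j,x_{j+1})$,
\begin{equation*}
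p\le2/t,\qquad \max_jy_j\le C(t+N^{-1/4}),\qquad\sum_jy_j^2\le Ct,
\end{equation*}
and the closed geodesic polygon through them is not homologous to zero. Let $\pi_p$ be the density of $(z_1,\dots,z_p)$ under $\mathbb P_N$ with respect to $dV^{\otimes p}$.

\begin{lemma}\label{chain}
For a suitable $C$ and all large $N$, there is a chain with $\pi_p(x_1,\dots,x_p)\geq e^{-CNt}$. The constant depends on $dV$ only through a bound for $\|\log(dV/\mu)\|_\infty$.
\end{lemma}

Let $(e_\lambda)$ be a real orthonormal eigenbasis of $-\Delta$, indexed by the eigenvalues with multiplicity, and put $\kappa=1+\sqrt\lambda$.

\begin{lemma}\label{eig}
There is $\rho_1>0$ such that, for $0<\rho\le\rho_1$ and $f$ holomorphic on $\Sigma_\rho$,
\begin{equation*}
\sup_{\Sigma_\rho}|e_\lambda|\le C\kappa e^{C\kappa\rho},\qquad \Big|\int_\Sigma fe_\lambda\,\mu\Big|\le Ce^{-c\kappa\rho}\sup_{\Sigma_\rho}|f| .
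\end{equation*}
\end{lemma}

These are proved in Appendices \ref{appA} and \ref{appB}, respectively.

\begin{proof}[Proof of Proposition \ref{ring}]
Take the chain of Lemma \ref{chain}, and let $\gamma$ be its polygon. For $\xi=x+\tau y$, the periods of $\alpha_\xi-\bar\alpha_\xi$ along $a_\ell$ and $b_\ell$ are $2\pi iy_\ell$ and $-2\pi ix_\ell$. Hence $\chi_\gamma(\xi)=\exp\oint_\gamma(\alpha_\xi-\bar\alpha_\xi)$ is a nontrivial character of $Jac(\Sigma)$. Define
\begin{equation*}
Q_\xi(z_1,\dots,z_p)=\frac{1}{k^gC_NH(\zeta)}\sum_r\int_{\Sigma^{N-p}}|\Psi_r|_h^2\,dV^{\otimes(N-p)},\qquad
R=\int_{\mathbb T}\overline{\chi_\gamma(\xi)}\,Q_\xi\,d\xi,
\end{equation*}
where $d\xi$ is normalized Haar measure. By \eqref{pointwise} and \eqref{theta}, $\int_{\mathbb T}Q_\xi\,d\xi=\pi_p$. The mass of $Q_\xi$ is bounded, so the sub-mean inequality \eqref{submean} in each variable gives $Q_\xi\le(CN)^p$.

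\emph{Step 1: the continuation of $R$.} Let $e$ be a local holomorphic frame of $L$, with $|e|_h^2=e^{-n\varphi}$. For $u=u_ee$ and $v=v_ee$ in $\mathcal L_\xi$, the function $\bar vu\,h$ has the holomorphic extension
\begin{equation}\label{ext}
u_e(z)\overline{v_e(w)}\,e^{-n\varphi(z,w)}\exp\int_w^z(\alpha_\xi-\bar\alpha_\xi),
\end{equation}
whose modulus is $|u(z)|_h|v(w)|_he^{nD(z,w)/2}$. We decrease $\rho_1$ so that this is defined on $\Sigma_{\rho_1}$ and $0\le D\le C\dist^2$ there. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Rupper}
|R|\le\prod_jCNe^{CN\rho_j'^2}\quad\text{on }\prod_j\Sigma_{\rho'_j},\qquad\text{whenever all }\rho'_j\le\rho_1 .
\end{equation}
Now evaluate at the point $X$ with coordinates $(z_j,w_j)=(x_{j+1},x_j)$. The states are symmetric or antisymmetric. So \eqref{ext} gives $Q_\xi(X)=\beta\,\chi_\gamma(\xi)\,Q_\xi(x_1,\dots,x_p)$, where $\beta$ does not depend on $\xi$ and $|\beta|=\exp(\frac n2\sum_jD(x_{j+1},x_j))\geq1$. Therefore
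\begin{equation}\label{Rlower}
|R(X)|\geq\pi_p(x_1,\dots,x_p)\geq e^{-CNt}.
\end{equation}

\emph{Step 2: testing $R$ against $\mathcal B$.} Keeping the constant $C_N$ of $dV$, put
\begin{equation*}
P(f)=\int_{\mathbb T}\frac{\overline{\chi_\gamma(\xi)}}{k^gC_NH(\zeta)}\sum_r\int_{\Sigma^N}|\Psi_r|_h^2\,(dV+f\mu)^{\otimes N}\,d\xi .
\end{equation*}
If $\|f\|_{\mathcal B}\le N^{-2}$, then $(dV+f\mu)^{\otimes N}=(1+O(1/N))\,dV^{\otimes N}$. So $C_N$ changes by a factor $1+O(1/N)$, and $\mathsf M_N$ changes by $O(1/N)$ in $C^2(\mathbb T)$. By Theorem \ref{main} for $dV$, Lemma \ref{ell} applies to $dV+f\mu$. Since $\chi_\gamma$ is nontrivial, it gives $|P(f)|\le C\delta$.

For nonzero smooth $f_j\in\mathcal B$, the function $P(\sum_jb_jf_j)$ is a polynomial of degree at most $N$ in $b_1,\dots,b_p$. It is bounded by $C\delta$ on the real box $|b_j|\le N^{-3}/\|f_j\|_{\mathcal B}$. Its derivative $\partial_{b_1}\cdots\partial_{b_p}$ at zero is $N!/(N-p)!$ times the integral below. Markov's inequality for polynomials, applied in each variable, yields
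\begin{equation}\label{tested}
\Big|\int_{\Sigma^p}R\;f_1\otimes\dots\otimes f_p\;\mu^{\otimes p}\Big|\le C\delta\prod_jN^5\|f_j\|_{\mathcal B}.
\end{equation}

\emph{Step 3: interpolation.} Let $\widehat R$ be the coefficient of $e_{\lambda_1}\otimes\dots\otimes e_{\lambda_p}$ in $R$. Put $l_j=t+y_j$, and let $K$ be a large constant. For large $N$ we have $Kl_j\le\rho_1$. Combining Lemma \ref{eig} first with \eqref{tested} and \eqref{Bnorm}, and then with \eqref{Rupper}, we get the two bounds
\begin{equation*}
|\widehat R|\le\delta\prod_j\kappa_je^{CNt^2+C\kappa_jt},\qquad
|\widehat R|\le\prod_je^{CK^2Nl_j^2-cK\kappa_jl_j}.
\end{equation*}
Take their geometric mean and fix $K$ large enough. Then
\begin{equation*}
\sum_{\lambda_1,\dots,\lambda_p}|\widehat R|\prod_j\sup_{\Sigma_{l_j}}|e_{\lambda_j}|\le\delta^{1/2}\prod_j\Big(e^{CNl_j^2}\sum_\lambda\kappa^2e^{-\kappa t}\Big)\le\delta^{1/2}e^{CNt}.
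\end{equation*}
Here we used $\sum_jl_j^2\le Ct$, and Weyl's law in the form $\sum_\lambda\kappa^2e^{-\kappa t}\le Ct^{-4}\le e^{CNt^2}$. So the eigenfunction series converges uniformly on $\prod_j\Sigma_{l_j}$, which contains $X$. It equals $R$ there by the identity theorem. Thus $|R(X)|\le\delta^{1/2}e^{CNt}$, and comparison with \eqref{Rlower} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii) and (iii)]
For fixed $N$, $\delta_N(f\mu)$ is continuous in $f>0$ for the uniform norm.

For (ii), take the first space $\mathcal B$ and its open subset $\{1/2<f<2\}$, on which the constant $C$ of Proposition \ref{ring} is uniform. For each $j$, consider those $f$ for which $\delta_N(f\mu)>e^{-2CNt}$ for some $N\geq j$. They form an open set, which is dense in this subset by the proposition. Baire's theorem gives (ii).

For (iii), consider the positive smooth $f$ for which $\delta_N(f\mu)>e^{-A_N\sqrt{N\log N}}$ for some $N\geq j$. This set is open. It is dense by the proposition with $\mathcal B=C^m$, because every neighborhood in $C^\infty$ contains all smooth functions in some $C^m$ ball, and $A_N\to\infty$. We apply Baire's theorem again.
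\end{proof}

\section{Conclusion}

We have shown that the physical metric on the bundle of Laughlin states agrees with a multiple of the theta metric up to $O(e^{-cN})$ for analytic data, and we have found the optimal rate in each Gevrey class and in the smooth class. The estimates hold for every $k$, every genus $g\geq1$ and all positions of a fixed number of quasi-holes.

Some questions are not settled here. We do not evaluate the scalar $C_N(\eta)$, whose dependence on $\eta$ carries the abelian statistical phase. So our result on quasi-holes concerns the projective holonomy only. The lower bounds apply to regularity classes, and we do not determine the best constant $c$, or a lower bound, for the Arakelov metric itself. Finally, outside the analytic class our lower bound is for the full curvature. We do not know whether its trace-free part decays faster there.

\appendix

\section{Estimates for the Coulomb gas}\label{appA}

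We combine a Ward identity with a bound of commutator type. This method is due to \cite{LS,BBNY} in the plane; see \cite{RS} for sharp commutator estimates. We give a direct proof on $\Sigma$ in the presence of quasi-holes. All constants have the uniformity stated in Lemma \ref{coulomb}.

\paragraph{Energy}
Put $\rho_0=N^{-1/2}$, $\sigma=\sum_j\delta_{z_j}-N\mu$, $\hat\sigma_\lambda=\int e_\lambda\,d\sigma$, and
\begin{equation*}
\mathcal E=N+\sum_{\lambda>0}\frac{N}{\lambda(\lambda+N)}\,\hat\sigma_\lambda^2 .
\end{equation*}
We claim that
\begin{equation}\label{energy}
\EE\,\mathcal E\le CN,
\end{equation}
where $C$ depends on $U$ only through $\|U\|_\infty$. Let $p_u$ be the heat kernel, so that $G=2\pi\int_0^\infty(p_u-1)\,du$, and let $G_N=2\pi\int_0^\infty(1-e^{-Nu})(p_u-1)\,du$. Positivity of $p_u$ gives $G\geq G_N-2\pi/N$. The expansion $p_u(x,x)=(4\pi u)^{-1}+O(1)$ for $u\le1$ gives $G_N(x,x)\le\frac12\log N+C$. Also $\iint G_N\,d\sigma\,d\sigma=2\pi(\mathcal E-N)$. Using $G\geq-C$ for the quasi-hole terms, we find
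\begin{equation*}
\mathcal H_N\geq2\pi k\,\mathcal E-\tfrac k2N\log N-CN .
\end{equation*}
By \cite{GL}, $\Sigma$ can be partitioned into $N$ sets $S_j$ of $\mu$-measure $1/N$ and diameter at most $C\rho_0$. The constant is uniform in $\mu$ by Moser's theorem. Since $G$ has mean zero in each variable, the mean of $\mathcal H_N$ over $\prod_jS_j$ is
\begin{equation*}
-kN^2\sum_j\iint_{S_j^2}G\,\mu\,\mu\le-\tfrac k2N\log N+CN .
\end{equation*}
Jensen's inequality on the $N!$ permuted products gives $\log\mathcal Z_N\geq\frac k2N\log N-CN$. Hence $\EE\,e^{2\pi k\mathcal E}\le e^{CN}$, which implies \eqref{energy}.

By the Cauchy--Schwarz inequality,
\begin{equation}\label{test}
\Big|\int f\,d\sigma\Big|^2\le\mathcal E\,\big(\|\nabla f\|_{L^2}^2+N^{-1}\|\Delta f\|_{L^2}^2\big).
\end{equation}
We also use that $\Delta v\geq-CN$ implies
\begin{equation}\label{submean}
e^{v(x)}\le CN\int_{B(x,\rho_0)}e^v\mu,
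\end{equation}
because $v+C'N|z-x|^2$ is subharmonic in a chart.

\begin{proof}[Proof of Lemma \ref{coulomb}]
By \eqref{test} for a bump function, a ball of radius $\rho\geq\rho_0$ contains at most $C(N\rho^2+\sqrt{\mathcal E})$ particles. Summing over dyadic $\rho$, the particles outside $B(x,\rho_0)$ contribute at most $C(N+\sqrt{N\mathcal E})$ to $\sum_j1/\dist(z_j,x)$. This has expectation $O(N)$. Next apply \eqref{submean} to the density \eqref{law} in one variable. The one-particle intensity is at most $CN$ times the expected number of particles in a ball of radius $\rho_0$, hence at most $CN^{3/2}$. So the particles in $B(x,\rho_0)$ contribute at most $CN^{3/2}\rho_0=CN$ in expectation. This proves the first bound.

For the second, assume $\|f\|_{C^5}\le1$. Let $X=\nabla f$ and $\mathsf K(z,w)=(X_z+X_w)G(z,w)$. Integration by parts against the smooth density \eqref{law} gives
\begin{equation*}
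\EE\sum_jX_{z_j}\mathcal H_N=\EE\sum_j(\Delta f+XU)(z_j)=O(N).
\end{equation*}
The quasi-hole terms on the left are $O(N)$ by the first bound. Moreover, $\int\mathsf K(z,\cdot)\,\mu=2\pi(f(z)-\int f\mu)$. Expanding $\sum_{i\ne j}\mathsf K(z_i,z_j)$ around $N\mu$, we obtain
\begin{equation*}
4\pi N\,\EE\int f\,d\sigma+\EE\iint_{z\neq w}\mathsf K\,d\sigma\,d\sigma=O(N).
\end{equation*}
By \eqref{energy}, it remains to bound the double integral by $C\mathcal E$.

Say that a smooth kernel $B$ has scale $\rho$ if it is supported in $\dist\le C\rho$ and $|\nabla^jB|\le C\rho^{-j}$ for $j\le4$. Schur's test for $(1-\rho^2\Delta_z)(1-\rho^2\Delta_w)B$ then gives
\begin{equation}\label{schur}
\Big|\iint B\,d\sigma\,d\sigma\Big|\le C\rho^2\|(1-\rho^2\Delta)^{-1}\sigma\|_{L^2}^2=C\sum_{\lambda>0}\frac{\rho^2}{(1+\rho^2\lambda)^2}\,\hat\sigma_\lambda^2 .
\end{equation}
The sum of $\rho^2(1+\rho^2\lambda)^{-2}$ over $\rho=2^i\rho_0$, $i\geq0$, is at most $C\min(\lambda^{-1},N\lambda^{-2})$. So the right sides of \eqref{schur} add up to at most $C\mathcal E$.

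In a chart, $\mathsf K$ equals $-\Re\frac{X(z)-X(w)}{z-w}$ plus a function bounded in $C^4$. Hence $|\nabla^j\mathsf K|\le C\dist^{-j}$ for $j\le4$. A dyadic partition of unity writes $\mathsf K$ as a sum of kernels of scales $2^i\rho_0\le C$ which vanish on the diagonal, plus a bounded remainder supported in $\dist\le2\rho_0$. The former contribute at most $C\mathcal E$. The remainder contributes at most $CN$ plus $C$ times the number of pairs of particles within distance $2\rho_0$. For a suitable nonnegative kernel $B$ of scale $\rho_0$, that number is at most
\begin{equation*}
\sum_{i,j}B(z_i,z_j)=\iint B\,d\sigma\,d\sigma+O(N)\le C\mathcal E .\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{chain}]
By \eqref{energy}, $\mathcal E\le CN$ with probability at least $1/2$. Fix such a configuration, and let $\mathfrak d(x)$ be the distance from $x$ to the nearest particle. For small $\rho\geq\rho_0$, take a maximal $2\rho$-separated subset of $\{\mathfrak d>\rho\}$, with $m$ points. Apply \eqref{test} to a sum of bumps on the $m$ disjoint empty balls of radius $\rho$. This gives $(N\rho^2m)^2\le CNm$, that is, $m\le C/(N\rho^4)$. Consequently
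\begin{equation*}
\max\mathfrak d\le CN^{-1/4},\qquad\mu\{\mathfrak d>\rho\}\le\frac{C}{N\rho^2},\qquad\int_\Sigma\mathfrak d^2\mu\le\frac{C\log N}{N}\le Ct^2 .
\end{equation*}
Fix a smooth embedding $\iota:[0,1]\times\mathbb R/\mathbb Z\to\Sigma$ of an annulus around $a_1$, and let $p_0=\lceil1/t\rceil$. By averaging, there is $(u,v)$ with
\begin{equation*}
\sum_{j=1}^{p_0}\mathfrak d\big(\iota(u,v+j/p_0)\big)^2\le Cp_0t^2 .
\end{equation*}
Replace each of these points by a nearest particle. We get a closed polygon homotopic to $a_1$ which satisfies the three inequalities defining a chain. Split it at repeated vertices into polygons with distinct vertices. At least one of them is not homologous to zero, and so it is a chain.

The union bound now gives $\sum_{p\le2/t}N^p\int_{\text{chains}}\pi_p\,dV^{\otimes p}\geq1/2$. Since $p\log N\le2Nt$, the lemma follows.
\end{proof}

\section{Holomorphic extension to tubes}\label{appB}

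\begin{proof}[Proof of Lemma \ref{approx}]
If $f$ is analytic, take $f_t=f$. Otherwise use the Abel--Jacobi map, which is a real analytic embedding of $\Sigma$ into $\mathbb R^{2g}/\mathbb Z^{2g}$. Extend $f$ to the torus by means of an analytic tubular retraction and a cutoff of the same class as $f$. The Fourier coefficients of the extension decay faster than any power of $|m|$, and they are $O(e^{-c_1|m|^{1/s}})$ in the class $\mathcal G^s$. On $\Sigma_{Kt}$ the character of index $m$ has modulus at most $e^{CKt|m|}$.

In the smooth case let $f_t$ be the partial sum over $|m|\le1/t$. In the Gevrey case sum over $|m|\le c_2t^{-s/(s-1)}$, with $c_2$ so small that $CKt|m|\le\frac12c_1|m|^{1/s}$ in this range. All the assertions follow by termwise estimates.
\end{proof}

\begin{proof}[Proof of Lemma \ref{eig}]
Both bounds are classical, and for the first we follow \cite{Lin}. The heat kernel bound gives $\|e_\lambda\|_\infty\le C\kappa$. The function $e_\lambda(x)e^{\sqrt\lambda y}$ is harmonic on the real analytic manifold $\Sigma\times\mathbb R$. By the interior estimates for elliptic equations with analytic coefficients \cite{MN}, a harmonic function on a ball of small radius $C\rho$ extends to the complex ball of radius $\rho$, and its supremum grows by at most a constant factor. Rescaling shows that the constants do not depend on $\rho$. This gives the first bound.

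For the second, the extension of $\Delta$ to the tube is a bounded holomorphic multiple of $\partial_z\partial_{\bar w}$. Cauchy's estimates on $j$ nested tubes give $\|\Delta^jf\|_{L^\infty(\Sigma)}\le(Cj/\rho)^{2j}\sup_{\Sigma_\rho}|f|$. Thus
\begin{equation*}
\Big|\int_\Sigma fe_\lambda\,\mu\Big|\le\Big(\frac{Cj}{\rho\sqrt\lambda}\Big)^{2j}\sup_{\Sigma_\rho}|f| .
\end{equation*}
Take $j=\lfloor\rho\sqrt\lambda/(eC)\rfloor$. If $j=0$, the claimed bound is trivial.
\end{proof}

\end{document}
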